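\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\centerline{\Large\bf All Limits of Wigner's Representations}
\vspace{2mm}
\centerline{\Large\bf of the Poincar\'e Group}
\vspace{6mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The little group of a massive particle is known to contract to that of a massless particle, with boosted rotations turning into gauge transformations. We determine all limits among the irreducible unitary representations of the Poincar\'e group, for every spin and every dimension $D\geq4$. In other words, we determine the Fell topology of its unitary dual, including continuous spin, tachyons and zero momentum. A sequence tends to a representation of nonzero momentum exactly when the Casimir operators tend to its values and one of its helicities persists. Limits of zero momentum are governed by the Lorentz spectra of the representations, which we compute in all cases. We obtain the exact condition under which boosted rotations become gauge transformations, and the exact list of Lorentz representations that can be reached from nonzero momentum.
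\end{abstract}

\section{Introduction}\label{intro}

Wigner sorted the irreducible unitary representations of the Poincar\'e group according to their little groups~\cite{wig}. Kim~\cite{kim} describes one passage between two of these classes. Under an infinite boost the $O(3)$-like little group becomes $E(2)$-like, and two of its rotations become gauge transformations. The aim of this paper is to find every passage between Wigner's representations and to prove that there are no others.

The following table shows part of the answer in four dimensions. The first four rows concern particles of mass $m\to0$ and spin $j$, with the parity of $2j$ fixed. The helicity $\mu$ lies in $j+\mathbb Z$, and $I(\mu,i\nu)$, $\nu\in\R$, is the principal series of the Lorentz group. Each row lists \emph{all} the limits.

\begin{center}\small
\begin{tabular}{lll}
Sequence & Limits, nonzero momentum & Limits, zero momentum\\ \hline
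$j$ fixed & helicities $|\mu|\le j$ & $I(\mu,i\nu)$, $|\mu|\le j$\\
$j\to\infty$, $mj\to0$ & all helicities $\mu$ & all $I(\mu,i\nu)$\\
$mj\to\rho\in(0,\infty)$ & continuous spin $\rho$ & none\\
$mj\to\infty$ & none & none\\ \hline
spinless tachyon, $p^2\to0$ & helicity $0$, both energy signs & $I(0,i\nu)$; $I(\mu,0)$, $\mu\in\mathbb Z$\\ \hline
\end{tabular}
\end{center}

We write $\pi_k\to\pi$ if each expectation value $g\mapsto\langle\psi,\pi(g)\psi\rangle$, $\|\psi\|=1$, is a locally uniform limit of expectation values in the $\pi_k$. This is the Fell topology~\cite{dix}. It allows any choice of states and frames, and a sequence may have many limits.

Let the dimension be $D=n+2\geq4$, with coordinates $(t,x_1,\dots,x_n,z)$. The Poincar\'e group is $\mathcal P=\R^D\rtimes G$, where $G$ is the connected group $\Spin(n+1,1)$. Its rotation subgroup is $K=\Spin(n+1)$. The transverse rotations $J_{ij}$ generate $M=\Spin(n)$. Consider the momentum
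\[
p_\kappa=\Bigl(\frac{1+\kappa}2,0,\dots,0,\frac{1-\kappa}2\Bigr),\qquad p_\kappa^2=\kappa .
\]
Its little group is generated by the $J_{ij}$ and by
\begin{equation}\label{T}
T_i=\frac{1+\kappa}2J_{iz}+\frac{1-\kappa}2J_{i0},\qquad [T_i,T_j]=i\kappa J_{ij}.
\end{equation}
For $\kappa=m^2>0$, $T_i$ is $m$ times a boosted rotation. For $\kappa=0$, it is a translation in the $E(n)$-like little group. For $\kappa=-1$, the little group is $H=\Spin(n,1)$.

Every nonzero momentum orbit contains $p_\kappa$ or $-p_\kappa$, and a tachyonic orbit contains both. We call $h=(\epsilon,\mu)$ a \emph{helicity} of $\pi$ if the orbit contains $\epsilon p_\kappa$ and the little-group representation there contains the irreducible representation $\mu$ of $M$.

By the Casimir operators we mean $\kappa=P^2$ and the Pauli--Lubanski invariants of Sec.~\ref{contr}. The first of these reduces to
\begin{equation}\label{w}
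w=\sum_iT_i^2+\kappa\sum_{i<j}J_{ij}^2 ,
\end{equation}
which is $m^2j(j+1)$ for a massive particle in four dimensions. A \emph{helicity representation} is one with nonzero momentum and $\kappa=w=0$. It has a single helicity, which determines it. Representations of zero momentum are just representations of $G$. Finally, the \emph{Lorentz spectrum} $\Sp(\pi)$ is the closed set of irreducible representations of $G$ weakly contained in $\pi|_G$.

Let $\pi_k$ be any irreducible unitary representations of $\mathcal P$.

\begin{theorem}\label{A}
Let $\pi$ have nonzero momentum, and let $h$ be any one of its helicities. Then $\pi_k\to\pi$ if and only if the Casimir eigenvalues of $\pi_k$ tend to those of $\pi$ and $h$ is a helicity of $\pi_k$ for all large $k$. If $\pi$ is a helicity representation, only the eigenvalues $\kappa$ and $w$ need be tested.
\end{theorem}

\begin{theorem}\label{B}
Let $\tau$ have zero momentum. Then $\pi_k\to\tau$ if and only if $\kappa_k\to0$, $w_k\to0$, and there are $\tau_k\in\Sp(\pi_k)$ with $\tau_k\to\tau$.
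\end{theorem}

In Sec.~\ref{hist}, we review earlier work and state the known facts we use. Theorems~\ref{A} and~\ref{B} are derived in Secs.~\ref{contr} and~\ref{zero}. In Sec.~\ref{spec}, we make Theorem~\ref{B} explicit by computing $\Sp(\pi)$ for every $\pi$. In Sec.~\ref{gauge}, we return to gauge transformations and to the table.

\section{Historical Review of Limits of Representations}\label{hist}

Group contractions were introduced by In\"on\"u and Wigner~\cite{iw}. Weinberg, and then Janner and Janssen, related the translations of $E(2)$ to gauge transformations~\cite{wjj}. Han, Kim and Son obtained these from boosted rotations, and Kim and Wigner gave the geometrical picture~\cite{hks} used in~\cite{kim}.

Two limits of unitary representations are well known. At fixed spin, a massive particle separates into its helicities~\cite{old}; Nguyen has recently derived this directly from the infinite boost~\cite{ng}. At fixed $mj$ it tends to a continuous-spin particle, also in higher dimensions and at the level of fields~\cite{cs}. These works construct particular limits. On the mathematical side, Fell proved the continuity of induction and restriction, and Baggett described the dual topology of a semidirect product of an abelian group with a \emph{compact} group~\cite{fb}. Neither result determines the topology for $\mathcal P$. I know of no earlier complete answer to the following questions.

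\begin{itemize}
\item Which sequences converge to a given particle, when the mass, the spin and the type of little group may all vary?
\item What are the limits in which the space-time translations themselves become trivial?
\end{itemize}

The second question involves the reduction of $\pi$ under the Lorentz group. This is known for massive and helicity representations; see~\cite{in}, which also lists the extensive four-dimensional literature. The continuous-spin case is closely related to the branching laws of~\cite{loy}. The spinless tachyon amounts to harmonic analysis on a hyperboloid~\cite{hyp}. We shall need the answer for every unitary representation of $H$.

We label representations of spin groups by highest weights. The relation $\lambda\succ\beta$ means that the representation $\lambda$ of $\Spin(d+1)$ contains the representation $\beta$ of $\Spin(d)$. It is the interlacing $\lambda_1\ge\beta_1\ge\lambda_2\ge\cdots$, with integer differences and with the last term taken in absolute value. The number of nonzero entries of $\beta$ is $\ell(\beta)$. A bar reverses the sign of the last entry when $d$ is even, and does nothing when $d$ is odd. A representation $b$ of $\Spin(1)$ only distinguishes integer from half-integer spin, and has $\ell(b)=0$.

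Let $I(\beta,\nu)$ be the representation of $\Spin(d+1,1)$ on smooth fields on $S^d$ of spin $\beta$ and conformal weight $d/2+\nu$. A \emph{type} is an irreducible constituent under $\Spin(d+1)$. The following facts are standard~\cite{dual,wall}.

\begin{itemize}
\item[(F1)] The types of $I(\beta,\nu)$ are the $\lambda\succ\beta$. Its infinitesimal character has the entries $\nu$ and $\beta_i+d/2-i$. An irreducible unitary representation is determined by its infinitesimal character and any one of its types.

\item[(F2)] The irreducible tempered representations are the summands of the $I(\beta,i\nu)$, $\nu\in\R$, and, for odd $d$, the discrete series. The $I(\beta,i\nu)$ are irreducible if $\nu\neq0$ or $d$ is even. A discrete series representation is open and closed in the tempered dual, and its types have nonzero last entry.

\item[(F3)] For $\operatorname{Re}\nu>0$, $I(\beta,\nu)$ has a unique irreducible quotient $U(\beta,\nu)$. These quotients list the nontempered irreducible representations without repetition. They are unitary exactly when $\beta$ is integral and $0<\nu\le d/2-\ell(\beta)$. For integral $\beta$ and $0\le\nu<d/2-\ell(\beta)$, $I(\beta,\nu)$ is irreducible. At the \emph{endpoint} $\nu=d/2-\ell(\beta)>0$, the types of $U(\beta,\nu)$ are the $\lambda\succ\beta$ with $\ell(\lambda)=\ell(\beta)$.
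\end{itemize}

We write $I,U$ for $G$, where $d=n$, and $I',U'$ for $H$, where $d=n-1$. For integral $\mu$ we put $U(\mu,0)=I(\mu,0)$, which is irreducible.

We also use three facts about the $C^*$-algebras of these separable type I groups~\cite{dix}. The dual is second countable, so sequences determine its topology. The set $\{\pi:\|\pi(y)\|\ge\alpha\}$ is quasi-compact for every element $y$ and every $\alpha>0$. In a representation that is a closed point of the dual, the algebra acts by compact operators.

\section{Contraction of the Little Groups in Any Dimension}\label{contr}

Consider the antisymmetric tensors $P\wedge J\wedge\cdots\wedge J$ with $r\geq1$ Lorentz generators. Their squares, for $2r+1<D$, and the pseudoscalar that occurs for $2r+1=D$, are central in the enveloping algebra of $\mathcal P$. Write $J^{(r)}$ for the $2r$-form whose components are the Pfaffians of the transverse $J_{ij}$. At momentum $\epsilon p_\kappa$ these invariants reduce, up to constant factors, to
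\begin{equation}\label{cas}
|T\wedge J^{(r-1)}|^2+\kappa|J^{(r)}|^2,\qquad \epsilon\,T\wedge J^{((n-1)/2)} .
\end{equation}
They vanish at zero momentum. The eigenvalue $Z(\pi)$ of a central element is continuous on the dual, because $\pi(Zf)=Z(\pi)\pi(f)$ for every test function $f$.

For $\kappa\ne0$, the expressions (\ref{cas}) generate the center of the enveloping algebra of the little group. They determine the spin if $\kappa>0$, and we may apply (F1) if $\kappa<0$.

For $\kappa=0$ and $w>0$, we have a continuous-spin representation $(\epsilon,w,b)$. Here $b$ is a representation of the group $\Spin(n-1)$ which fixes an eigenvalue of the vector $T$. The helicities are the $(\epsilon,\mu)$ with $\mu\succ b$. The expressions (\ref{cas}) give the Casimir eigenvalues of $b$, multiplied by $w$ or $\epsilon\sqrt w$. This determines $b$ if $n>2$, and any helicity determines it if $n=2$. We conclude:

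\begin{quote}
(U) Two irreducible representations with the same Casimir eigenvalues and a common helicity are equivalent.
\end{quote}

\begin{lemma}\label{hel}
The representations having a given helicity $h$ form an open set. Every sequence in this set with bounded $\kappa_k$ and $w_k$ has a cluster point in the set.
\end{lemma}

To see this, put $p^+=p^0+p^z$. The Lorentz transformations that only rescale $p^+$ form a group $MS$, where $S$ is the group of light-front boosts. For every real $\kappa$, $S$ acts simply transitively on $\{p^2=\kappa,\ \epsilon p^+>0\}$. Thus the half-space $\epsilon p^+>0$ is $\R\times(MS/M)$. By the imprimitivity theorem~\cite{green}, the corresponding ideal of $C^*(\R^D\rtimes MS)$ is
\[
C_0(\R)\otimes C^*(M)\otimes(\text{compact operators}).
\]
Its irreducible representations are labelled by $(\kappa,\mu)$. Let $\mathcal I_h$ be the summand belonging to $\mu$. Then $h$ is a helicity of $\pi$ exactly when $\pi(\mathcal I_h)\neq0$. This is an open condition, since $\mathcal I_h$ acts by multipliers on $C^*(\mathcal P)$.

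For the second assertion we may assume $\kappa_k\to\kappa$. Fix a unit vector in the representation $\mu$, and let $v_k$ be its image under an isometric $M$-embedding in the little-group space of $\pi_k$. It is a smooth vector, because $\mu$ has finite multiplicity. By Eq.~(\ref{w}),
\[
\sum_i\|T_iv_k\|^2=w_k-\kappa_kc(\mu),
\]
where $c(\mu)$ is the quadratic Casimir eigenvalue of $M$. This is bounded.

Fix a normalized $f\in C_c^\infty(S)$. Let $\psi_k$ be the wave function equal to $f\otimes v_k$ on $\epsilon p^+>0$ and to zero elsewhere. For every $\kappa$, the Lorentz algebra is the direct sum of the Lie algebra of $S$ and the span of $J_{ij},T_i$. Hence a Poincar\'e generator $X$ acts on $\psi_k$ as a first-order operator on $f$ plus a linear combination of $J_{ij},T_i$ on $v_k$. The coefficients are smooth on $S$ and in $\kappa$. Therefore $\|\pi_k(X)\psi_k\|$ is bounded.

The functions $\langle\psi_k,\pi_k(g)\psi_k\rangle$ are thus equicontinuous. A subsequence converges locally uniformly to a positive definite function $\varphi$. Let $\Pi$ be its cyclic representation. It is weakly contained in the direct sum of every tail of the sequence, so all irreducible representations in its support are cluster points. On $\R^D\rtimes MS$, the function $\varphi$ is an expectation value of the representation $(\kappa,\mu)$. Hence $\Pi(\mathcal I_h)\neq0$, and some point of the support has helicity $h$. This proves the lemma.

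Theorem~\ref{A} now follows. Its conditions are necessary by continuity and openness. If they hold, every subsequence has a cluster point with helicity $h$ and the Casimir eigenvalues of $\pi$. By (U) this point is $\pi$, so $\pi_k\to\pi$. If $\kappa=w=0$, the helicity alone identifies the cluster point.

The same argument, applied to a vector of fixed $K$-type, gives the known topology for $G$. We have $\tau_k\to\tau$ exactly when the infinitesimal characters tend to that of $\tau$ and one (equivalently, each) type of $\tau$ eventually occurs in $\tau_k$.

We shall need the two classical limits in this language. Let $\pi^r$ be $\pi$ with all momenta multiplied by $r>0$. This multiplies $\kappa$ and $w$ by $r^2$, and changes neither the helicities nor $\pi|_G$. As $r\to0$, $\pi^r$ tends to the helicity representation of each helicity of $\pi$.

Next, the massive representations with energy sign $\epsilon$ satisfy
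\begin{equation}\label{PL}
\bigl(\text{mass }\sqrt w/N,\ \text{spin }(N,b)\bigr)\longrightarrow(\epsilon,w,b)\qquad(N\to\infty).
\end{equation}
Indeed, choose $\mu\succ b$ with $\mu_i=|b_i|$ for all entries of $b$. By Lemma~\ref{hel}, every subsequence has a cluster point $(\epsilon,w,b')$ with $\mu\succ b'$, and all helicities of this point interlace $b$. The first fact gives $|b_i'|\le|b_i|$ and the second gives $|b'_i|\ge|b_i|$. So $b'$ is $b$ or $\bar b$. When these differ, they have opposite pseudoscalars. We fix the orientation convention for the label $b$ by giving the pseudoscalar the same sign on both sides of (\ref{PL}). Up to an overall constant, this is the sign of $\epsilon$ times the last entry of $b$.

\section{Translations and the Limit of Zero Momentum}\label{zero}

Continuity of restriction~\cite{fb} says:
\begin{quote}
(L) If $\pi_k\to\pi$, every $\tau\in\Sp(\pi)$ is a limit of points $\tau_k\in\Sp(\pi_k)$.
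\end{quote}
Together with continuity of $\kappa$ and $w$, this proves necessity in Theorem~\ref{B}. For the converse we must control states that escape to large momentum. Let $|p|$ be the Euclidean norm.

\begin{lemma}\label{loc}
Let the $\pi_k$ have nonzero momentum. Let $\Sigma$ be the set of cluster points, with nonzero momentum, of all sequences $\pi_k^{r_k}$. For $a\in C^*(G)$ and $R_k\ge0$,
\begin{equation}\label{ineq}
\limsup_k\|\pi_k(a)\,1_{|p|\ge R_k}\|\le\sup_{\pi'\in\Sigma}\|\pi'(a)\| .
\end{equation}
If $R_k\to\infty$, only sequences with $r_k\to0$ are needed.
\end{lemma}

By density we may take $a\in C_c(G)$. Its support changes $\log|p|$ by at most some constant $c$. Let $E_y$ and $E'_y$ be the projections on which $\log|p|$ lies in $[y,y+L]$ and $[y-c,y+L+c]$. For $\psi$ supported in $|p|\ge R_k$,
\[
L\|\pi_k(a)\psi\|^2=\int\|E_y\pi_k(a)E'_y\psi\|^2dy
\le(L+2c)\sup_y\|\pi_k(a)E'_y\|^2\,\|\psi\|^2 ,
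\]
where the supremum is over $y\ge\log R_k-L-c$.

Let $\alpha>0$ be smaller than the left side of (\ref{ineq}), and fix $L$ sufficiently large. For infinitely many $k$ there is then such a $y_k$ with $\|\pi_k(a)E'_{y_k}\|\ge\alpha$. Put $r_k=e^{-y_k}$; it tends to zero if $R_k\to\infty$. Choose $\chi\in C_c(\R^D\setminus0)$ with $0\le\chi\le1$ and $\chi=1$ for $-c\le\log|p|\le L+c$. Then $a\chi\in C^*(\mathcal P)$ and $\|\pi_k^{r_k}(a\chi)\|\ge\alpha$. Quasi-compactness gives a cluster point $\pi'$ with $\|\pi'(a\chi)\|\ge\alpha$. It has nonzero momentum and $\|\pi'(a)\|\ge\alpha$, which proves the lemma.

Taking $R_k=0$, and using lower semicontinuity of $\tau\mapsto\|\tau(a)\|$, we obtain:
\begin{quote}
(S) Every cluster point of a sequence $\tau_k\in\Sp(\pi_k)$ lies in the closure of $\bigcup_{\pi'\in\Sigma}\Sp(\pi')$.
\end{quote}

Now assume the conditions of Theorem~\ref{B}. They pass to subsequences, so it suffices to show that $\tau$ is a cluster point of $(\pi_k)$. This is clear if infinitely many $\pi_k$ have zero momentum. Otherwise, since cluster points form a closed set, (S) reduces us to $\tau\in\Sp(\pi')$, where $\pi_k^{r_k}\to\pi'\in\Sigma$ along a subsequence.

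We may suppose that $r_k\to\infty$. This is forced unless $\pi'$ is a helicity representation. In that case, Theorem~\ref{A} allows any $r_k$ growing so slowly that $r_k^2\kappa_k$ and $r_k^2w_k$ tend to zero.

Write an element of $\mathcal P$ as $(x,g)$, with $x$ a translation. Every expectation value $\varphi(x,g)$ of $\pi'$ is a locally uniform limit of functions $\varphi_k(r_kx,g)$, where $\varphi_k$ belongs to $\pi_k$. Since $x/r_k\to0$,
\[
\varphi_k(x,g)=\varphi_k\bigl(r_k(x/r_k),g\bigr)\longrightarrow\varphi(0,g)
\]
locally uniformly. Thus $\pi'|_G$, with trivial translations, is weakly contained in the direct sum of every tail of $(\pi_k)$. All of $\Sp(\pi')$ consists of cluster points, and Theorem~\ref{B} is proved.

\section{Lorentz Spectra of Wigner's Representations}\label{spec}

By induction in stages, the helicity representation $(\epsilon,\mu)$ restricts to $\int^\oplus I(\mu,i\nu)\,d\nu$. Its spectrum consists of all summands of these representations, and is the same for $\mu$ and $\bar\mu$. Let $\Sp_0(\pi)$ be the union of these spectra over the helicities of $\pi$. It is closed, since each $K$-type contains finitely many $\mu$. Applying (L) to $\pi^r$ as $r\to0$ gives $\Sp_0(\pi)\subset\Sp(\pi)$.

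Let $\mathcal D(b)$ be the set of discrete series of $G$ containing the type $(N,b)$ for all large $N$. It is empty when $n$ is even. For a tachyon we rescale to $\kappa=-1$, and call its little-group representation $\sigma$. We write $\mu\subset\sigma$ if $\mu$ is a type of $\sigma$. The helicities are then $(+,\mu)$ and $(-,\bar\mu)$ with $\mu\subset\sigma$.

\begin{theorem}\label{C}
For nonzero momentum, $\Sp(\pi)$ is the union of $\Sp_0(\pi)$ and the following set.
\begin{center}\small\upshape
\begin{tabular}{lp{7.4cm}}\hline
massive, spin $\lambda$ & the discrete series containing $\lambda$\\
helicity representation & empty\\
continuous spin $(\epsilon,w,b)$ & $\mathcal D(b)$\\
tachyon, $\sigma$ tempered, $n$ even & empty\\
tachyon, $\sigma=I'(b,is)$, $s\in\R$, $n$ odd & $\mathcal D(b)\cup\mathcal D(\bar b)$\\
tachyon, $\sigma=U'(b,s)$, $s>0$ & all $U(\mu,s-\frac12-q)$ with $\mu\succ b$ and integer $0\le q\le s-\frac12$, such that $q=0$ or $\mu\subset\sigma$\\ \hline
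\end{tabular}
\end{center}
\end{theorem}

\subsection{Massive and Massless Particles}

A massive representation restricts to $\Ind_K^G\lambda$. By the Plancherel theorem, its spectrum is the closure of the set of tempered representations containing $\lambda$. This gives the first row.

For the other cases we use a consequence of (L) and (S).
\begin{quote}
(C) Suppose that $\pi_k$ tends to each of finitely many $\pi_{(i)}$ with $(\kappa,w)\neq(0,0)$, and that every helicity of every $\pi_k$ is a helicity of some $\pi_{(i)}$. Then the limits, and also the cluster points, of sequences $\tau_k\in\Sp(\pi_k)$ form exactly $\bigcup_i\Sp(\pi_{(i)})$.
\end{quote}
Indeed, if $\pi_k^{r_k}\to\pi'\in\Sigma$ along a subsequence, continuity of $\kappa$ and $w$ makes $r_k$ tend to a finite $r$. If $r>0$, then $\pi'$ is some $\pi_{(i)}^r$, by Lemma~\ref{hel} and (U). If $r=0$, it is a helicity representation with spectrum in some $\Sp_0(\pi_{(i)})$.

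Applying (C) to Eq.~(\ref{PL}), and using (F2), gives the continuous-spin row.

\subsection{Tachyons and the Equator}

Here $\pi|_G=\Ind_H^G\sigma$. By Theorem~\ref{A}, (U) and continuity of $\kappa$, the point $\pi$ is closed. So $\pi(a\chi)$ is compact for $a\in C^*(G)$ and every continuous cutoff $\chi(p)$ of compact support.

Suppose that $a$ vanishes on $\Sp_0(\pi)$. Lemma~\ref{loc}, with $\pi_k=\pi$ and $R_k\to\infty$, gives $\|\pi(a)1_{|p|\ge R_k}\|\to0$. Thus the ideal of all such $a$ acts by compact operators. It follows that \emph{every point of $\Sp(\pi)$ outside $\Sp_0(\pi)$ is a subrepresentation of $\Ind_H^G\sigma$.}

Unless it belongs to the discrete series, such a point is a quotient of some $I(\mu,\nu)$ with $\operatorname{Re}\nu\ge0$. Here and below we use the Casselman--Wallach theorem to extend maps from finite vectors to smooth vectors~\cite{wall}. Smooth vectors of an induced representation can be evaluated continuously at the identity~\cite{bp}. Hence $G$-maps $I(\mu,\nu)\to\Ind_H^G\sigma$ correspond to continuous $H$-maps $\Phi:I(\mu,\nu)\to\sigma$ such that
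\begin{equation}\label{L2}
\int_K\int_\R\|\Phi(B_tuv)\|^2\cosh^nt\,dt\,du<\infty\qquad\text{for all }v .
\end{equation}
Here $B_t$ is the boost along $z$, and the measure is that of the hyperboloid $G/H$.

The orbits of $H$ on $S^n$ are two open hemispheres and the equator. In stereographic coordinates the equator is $|x|=1$, and
\begin{equation}\label{dil}
(B_tv)(x)=e^{(n/2+\nu)t}v(e^tx).
\end{equation}

\paragraph{Step 1: Condition (\ref{L2}) confines $\Phi$ to the equator.}
The hemisphere $|x|<1$ is $H/M$. On fields compactly supported in it, Frobenius reciprocity gives $\Phi v=\int_H\sigma(g)\,\iota\,v(g)\,dg$ for an $M$-map $\iota:\mu\to\sigma$. Thus $\Phi$ has a smooth kernel $\Gamma(x)$ there, which vanishes identically if $\Gamma(0)=0$.

If $\Gamma(0)\ne0$, choose such a field with $\Gamma(0)\int v\,dx\neq0$. As $t\to+\infty$,
\[
\Phi(B_tv)=e^{(\nu-n/2)t}\Bigl(\Gamma(0)\int v\,dx+o(1)\Bigr).
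\]
The same holds uniformly for $uv$ with $u$ near the identity. Since $\operatorname{Re}\nu\ge0$, the integral (\ref{L2}) diverges. The other hemisphere is treated in the same way.

\paragraph{Step 2: A nonzero map supported on the equator restricts $\sigma$.}
Such a map has finite order. Let $F^q$ be the space of fields vanishing to order at least $q$ on the equator. Each normal derivative raises the conformal weight by one, so
\begin{equation}\label{layers}
F^q/F^{q+1}=\bigoplus_{b\prec\mu}I'\bigl(b,\nu+\tfrac12+q\bigr)
\end{equation}
as representations of $H$. Take the largest $q$ with $\Phi(F^q)\neq0$. By (F3),
\begin{equation}\label{cond}
\sigma=U'(b,s),\qquad b\prec\mu,\qquad s=\nu+\tfrac12+q .
\end{equation}
In particular, $\sigma$ is not tempered. Since it is unitary, $\nu$ is real and $\mu$ is integral.

\paragraph{Step 3: A comparison of infinitesimal characters.}
Let $\beta$ be an integral weight of $\Spin(d)$, and let $0\le\xi\le d/2-\ell(\beta)$. Suppose that $(\beta',\xi')$ gives the same infinitesimal character, with $\xi'\geq0$ and $\xi'-\xi$ a nonzero integer. We claim that
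\begin{equation}\label{sep}
\xi=d/2-\ell(\beta),\qquad\text{and}\quad\ell(\beta')>\ell(\beta)\ \text{ if }\ \xi'<\xi .
\end{equation}
The numbers $|\beta_i+d/2-i|$ are distinct. Call their set $A$, and define $A'$ likewise. Equality of the characters means that $\xi'\in A$, $\xi\notin A$, and $A'$ arises from $A$ by replacing $\xi'$ with $\xi$. So $\xi\in d/2+\mathbb Z$. But $A$ contains every nonnegative member of $d/2+\mathbb Z$ below $d/2-\ell(\beta)$. This gives the first assertion. If $\xi'<\xi$, then $A'$ has $\ell(\beta)+1$ members that are at least $d/2-\ell(\beta)$, which gives the second.

\paragraph{Step 4: Existence.}
Assume (\ref{cond}), with $\sigma$ unitary and $\nu\ge0$. We show that a nonzero $\Phi$ supported on the equator exists exactly when $q=0$ or $\mu\subset\sigma$.

For $q=0$, we restrict the field to the equator and project onto $\sigma$.

Let $q\geq1$ and $\mu\subset\sigma$. Suppose that a summand $I'(b',s')$ of a lower layer in (\ref{layers}) had the infinitesimal character of $\sigma$. By (\ref{sep}), $s$ would be the endpoint, and $\ell(\mu)\ge\ell(b')>\ell(b)$. This contradicts $\mu\subset\sigma$, by (F3). Hence some central element $Z$ of the enveloping algebra of $H$ is $1$ on $\sigma$ and $0$ on all lower layers. Its power $Z^q$ maps $I(\mu,\nu)$ into $F^q$. Composing with $F^q\to\sigma$ gives a map $\Phi$ which is nonzero on $F^q$.

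Let $q\ge1$ and $\mu\not\subset\sigma$. Then $s$ is the endpoint, $\ell(\mu)=\ell(b)+1$, and
\[
0\le\nu=n/2-\ell(\mu)-q<n/2-\ell(\mu).
\]
A map $\Phi$ supported on the equator can be applied to polynomial fields in $x$. The Lorentz algebra acts on these. The derivatives $\partial_i$ lower the degree and the special conformal generators $C_i$ raise it. With suitable normalization, $\partial_i+C_i$ is a generator of $H$.

Suppose that the quotient of the polynomials by the images of the $C_i$ contained a spin $\mu'$ in degree $e\ge1$. The center of the enveloping algebra acts on this quotient through the Harish-Chandra homomorphism~\cite{co}. So $(\mu',\nu+e)$ and $(\mu,\nu)$ would give the same infinitesimal character, contrary to (\ref{sep}). Every homogeneous polynomial field of degree $e\geq1$ is therefore a sum of terms $C_iv$, with $v$ of degree $e-1$.

Now $\Phi$ kills the constants, because $\mu\not\subset\sigma$. The identity
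\[
\Phi(C_iv)=\sigma(\partial_i+C_i)\Phi(v)-\Phi(\partial_iv)
\]
shows by induction that it kills all polynomials. These approximate any smooth field, with its derivatives, near the equator. Hence $\Phi=0$.

\paragraph{Step 5: Square integrability.}
Let $\Phi\neq0$ be as in Step 4. By Eq.~(\ref{dil}), as $t\to-\infty$,
\[
B_tv=e^{(n/2+\nu)t}\bigl(v(0)+O(e^t)\bigr)
\]
near the equator. This holds with all derivatives, and uniformly over the $K$-orbit of $v$. The opposite pole gives the corresponding estimate for $t\to+\infty$, with a constant of spin $\bar\mu$.

Thus (\ref{L2}) holds if $\nu>0$. It also holds if $\nu=0$ and $\mu\not\subset\sigma$, since then $\bar\mu\not\subset\sigma$ and $\Phi$ kills both leading terms. In either case the image in $\Ind_H^G\sigma$ is a unitary, hence semisimple, nonzero quotient of $I(\mu,\nu)$. It is therefore $U(\mu,\nu)$. In the remaining case, $\nu=0$ and $\mu\subset\sigma$, the representation $U(\mu,0)$ already lies in $\Sp_0(\pi)$.

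This proves the three tachyon rows, except for the discrete series of $G$.

\subsection{Tachyons and the Discrete Series}

Let $n$ be odd, and let $\tau$ be a discrete series representation. If $\sigma$ is an endpoint representation, its types have last entry zero. So do the $K$-types of $\Ind_H^G\sigma$, which interlace them. By (F2), $\tau$ does not occur.

Every other $\sigma$ belongs to a connected family of irreducible representations $I'(b,s)$. The parameter runs over $i\R$ and, for integral $b$, also over $0<s<(n-1)/2-\ell(b)$. The tachyons $\pi_s$ all have the same helicities, and depend continuously on $s$ by Theorem~\ref{A}. By (C), the set of $s$ with $\tau\in\Sp(\pi_s)$ is closed.

This set is also open. Let $s$ belong to it and let $s_k\to s$. By (L), there are $\tau_k\in\Sp(\pi_{s_k})$ tending to $\tau$. Suppose that infinitely many are nontempered. They eventually contain a fixed type of $\tau$, so along a subsequence $\tau_k=U(\mu,s_k-\frac12-q)$ with $\mu$ and $q$ fixed. Since
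\[
0\le s-\tfrac12-q<n/2-\ell(b)-1\le n/2-\ell(\mu),
\]
(F1) and (F3) give $\tau=I(\mu,s-\frac12-q)$, which is impossible. So the $\tau_k$ are eventually tempered, and then eventually equal to $\tau$ by (F2).

The occurrence of $\tau$ is thus independent of $s$. Take $s=iN$ with $N\to\infty$, and rescale the momentum by $1/N$. Then $\kappa\to0$ and $w\to1$. Apply the argument for Eq.~(\ref{PL}) to both signs $\epsilon$. A subsequence tends to two continuous-spin representations, of opposite energy signs, with labels in $\{b,\bar b\}$. Their pseudoscalars agree, so one label is $b$ and the other is $\bar b$. By (C) and (F2), $\tau$ occurs exactly when it lies in $\mathcal D(b)\cup\mathcal D(\bar b)$.

If the family has nontempered members, the last entry of $b$ is zero, and this set is empty. The proof of Theorem~\ref{C} is complete.

\section{Boosted Rotations and Gauge Transformations}\label{gauge}

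Consider massive particles of positive energy with $m_k\to0$ and arbitrary spins $\lambda^{(k)}$. Suppose that the sequence has a limit. By Theorems~\ref{A}--\ref{C}, the $\lambda^{(k)}$ eventually contain a helicity from a fixed finite set. By interlacing, all entries except the first stay bounded. After passing to a subsequence, $\lambda^{(k)}=(N_k,b)$, where $b$ is fixed and $N_k$ is constant or tends to infinity. Also $w_k$ converges, and its limit is $\lim(m_kN_k)^2$. There are three possibilities.

\begin{itemize}
\item If the spin $\lambda$ is constant, the limits are the helicity representations with $\mu\prec\lambda$ and the points of the Lorentz spectrum of spin $\lambda$.
\item If $N_k\to\infty$ and $m_kN_k\to0$, they are the helicity representations with $\mu\succ b$ and the points of the Lorentz spectrum of continuous spin $b$.
\item If $m_kN_k\to\rho>0$, the only limit is $(+,\rho^2,b)$.
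\end{itemize}

For $n=2$ these give the massive rows of the table in Sec.~\ref{intro}. Its last row follows from Theorem~\ref{C}, because the trivial representation of $H$ is $U'(0,\frac12)$.

A covariant description of a massless particle consists of a space of polarizations and a map, commuting with the little group, onto the physical states. The kernel of this map consists of the gauge modes. The $T_i$ send every polarization into the kernel exactly when they vanish on physical states, that is, when $w=0$. Thus, in any dimension and in any massless limit, \emph{the boosted rotations become gauge transformations if and only if $m_k\lambda_1^{(k)}\to0$.} The case treated in~\cite{kim} is $D=4$ with spin one.

Finally, we can say exactly when the space-time translations can be contracted away.

\begin{theorem}
An irreducible unitary representation of $G$ is a limit of representations of nonzero momentum if and only if it is not one of
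\[
U(0,\nu),\qquad \frac{D-4}2<\nu\le\frac{D-2}2 .
\]
\end{theorem}

By Theorem~\ref{B}, every point of $\Sp(\pi)$ is a limit of $\pi^r$ as $r\to0$. Massive particles give all tempered representations. For a nontempered unitary $U(\mu,\nu)$ with $\mu\ne0$, let $b$ consist of the first $\ell(\mu)-1$ entries of $\mu$, followed by zeros. Then $U'(b,\nu+\frac12)$ is unitary by (F3), and Theorem~\ref{C} applies with $q=0$. For $\mu=0$ the only choice is $b=0$, and we obtain exactly $\nu\le n/2-1$. The remaining representations form an open set, since they are characterized by a $K$-fixed vector and a strict inequality for the quadratic Casimir operator. This set meets no Lorentz spectrum of nonzero momentum, so none of its points is a limit.

The vacuum is the endpoint $\nu=(D-2)/2$. That it cannot be reached is the familiar relative property (T) of the translation subgroup. The theorem identifies all the representations that share this property with the vacuum.

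\section*{Acknowledgments}

The question comes from Kim's paper~\cite{kim}, and several of the methods are borrowed. The averaging in Lemma~\ref{loc} adapts the usual localization argument for the essential spectrum of a Schr\"odinger operator. The filtration by orbits and normal derivatives is Bruhat's method~\cite{bp}. Maps supported on the equator are the differential symmetry breaking operators of Juhl and of Kobayashi and Speh; Speh and Venkataramana, and Kobayashi and Speh, used such maps to find discrete components in restrictions from $G$ to $H$~\cite{sbo}. For the spinless tachyon, the points $\nu=n/2-1-q$ are classical, and were used by Burger, Li and Sarnak~\cite{hyp}.

\end{document}
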